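\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\hh{{\mathcal H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Fields of moduli of Riemann surfaces with a prescribed group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex curve with an action of a finite group $G$ need not be definable over its field of moduli. We ask for which topological types of actions this happens. To every type we attach an explicit subgroup $D$ of the center of $G$, built from the third homology of $G$ and from the action on holomorphic differentials. Using Galois theory, we prove that if $D$ is trivial, then every curve of that type with automorphism group $G$ is defined, together with the action, over the field of moduli of the action extended by the $|G|^3$-th roots of unity. Using mapping class groups, we prove the converse whenever the quotient curve has genus at least $4|G|+2$. The group and the ramification are arbitrary. In this range we thus decide when a moduli space of curves with a group action carries a tautological family over an open set, a question which goes back to Shimura's theorem on the generic hyperelliptic curve.
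\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a finite group and let $X$ be a \emph{$G$-curve}, that is, a smooth complex projective curve of genus $g\ge2$ with a faithful action of $G$. The main example is $G=\Aut(X)$. The \emph{field of moduli} $M(X)$ is the fixed field of those $\sigma\in\Aut(\cc)$ for which $X^\sigma$ is equivariantly isomorphic to $X$. It is contained in every field of definition, but it need not be one. Shimura \cite{Shi72} proved that the generic hyperelliptic curve of even genus has no model over its field of moduli, whereas in odd genus there is one. Thus the answer depends on the topological type of the action, and the problem is to say how.

Most of the literature provides either sufficient conditions or examples. The obstruction is a class in $H^2(M(X),Z(G))$, see \cite{CH85,DD97}. D\`ebes and Emsalem \cite{DE99} related definability to rational points on a canonical model of $X/\Aut(X)$. When this quotient has genus zero, their method leads to the criteria of Huggins \cite{Hug07}, of Artebani and Quispe \cite{AQ12}, and of Artebani, Quispe and Reyes \cite{AQR17}. The last paper, which is our starting point, also classifies the automorphism groups of pseudoreal curves up to genus $10$, and it points out that quotients of positive genus are hard to treat by this method. Further sufficient conditions, coming from linear representations of the automorphism group, are given in \cite{BVY26}.

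Exact answers have come from the study of moduli stacks of cyclic covers of projective spaces: see \cite{GV08} for hyperelliptic curves and \cite{KMR21,Lop26} for higher degree. They rest on explicit presentations of these stacks, which are not available for a general group. We know of no earlier necessary and sufficient condition which can be computed for an arbitrary $G$.

Our aim is to give such a condition. It is expressed by a subgroup $D(X)\subseteq Z(G)$, the \emph{defect group}, which depends only on the topological type and is obtained from it by a finite computation. For instance, suppose that $G$ acts freely, that $Y=X/G$ has genus $h$, and that $[Y]\in H_2(G,\zz)$ is the image of the fundamental class. Then
\[
D(X)=\{z\in Z(G):\ z^{h-1}\in[G,G]\ \text{ and }\ z\times[Y]=0\text{ in }H_3(G,\zz)\}.
\]

In Section 1 we define $D(X)$ in general and prove the following descent theorem, which holds in every genus.

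\begin{introthm}[Theorem \ref{descent}]
Let $X$ be a $G$-curve with $\Aut(X)=G$. If $D(X)$ is trivial, then $X$ and all its automorphisms can be defined over $M(X)(\mu_{|G|^3})$.
\end{introthm}

Section 2 is about the moduli stack $\hh$ of the $G$-curves having the topological type of $X$. We show that, in large genus, $D(X)$ acts trivially on every line bundle on $\hh$ (Theorem \ref{weights}). The proof uses a theorem of Galatius and Randal-Williams \cite{GRW17} and a stability argument of Putman \cite{Put23}.

In Section 3 we combine the two approaches and obtain the main result.

\begin{introthm}[Theorem \ref{main}]
Let $X$ be a $G$-curve such that $X/G$ has genus at least $4|G|+2$. The following are equivalent.
\begin{enumerate}
\item The group $D(X)$ is trivial.
\item Every $G$-curve $X'$ of the same topological type with $\Aut(X')=G$ can be defined over $M(X')(\mu_{|G|^3})$.
\item There is a tautological family over a non-empty Zariski open subset of the coarse moduli space of $\hh$.
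\end{enumerate}
If they fail, the generic $G$-curve $X'$ of this type cannot be defined over $\overline\qq\cdot M(X')$.
\end{introthm}

The criterion is not a function of the signature, nor of the representation of $G$ on differentials. This can already be seen for abelian groups.

\begin{introcor}[Corollary \ref{elem}]
Let $G=(\zz/p)^k$ act freely, with quotient $Y$ of genus $h\ge4p^k+2$. The above conditions hold if and only if either $p\nmid h-1$, or the cup product has rank at least $4$ on the subspace of $H^1(Y,\zz/p)$ which defines the covering.
\end{introcor}

We end with cyclic groups, with curves considered without a marking of their automorphisms, and with a pseudoreal example showing that the roots of unity cannot be omitted. As in Shimura's theorem, the curves which we prove to be non-definable have transcendental moduli. We do not know whether they can always be found over $\overline\qq$, and we make no claim of necessity when the quotient has small genus.

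\section{The Galois theoretical approach}

Throughout, $G$ has order $n\ge2$ and center $Z$. A \emph{character} is a homomorphism to $\cc^*$, and $\widehat G$ is the group of characters of $G$. Homology and cohomology have integral coefficients unless others are shown. For a field $K\subseteq\cc$ we put $\Gal_K=\Gal(\overline K/K)$.

\subsection{Fields of moduli of $G$-curves}

Isomorphisms and models of $G$-curves are always required to be equivariant. Two $G$-curves have the same \emph{topological type} if they are related by an equivariant homeomorphism which preserves the orientation. We will work in the following situation.

\begin{itemize}
\item[$(*)$] $X$ is a $G$-curve over $\overline K$, the quotient $Y=X/G$ has a given model $Y_0$ over $K$, and the action on $Y$ of each element of $\Gal_K$ lifts to a semilinear automorphism of $X$ commuting with $G$.
\end{itemize}

This includes all $G$-covers of $Y_0$ with field of moduli $K$ in the sense of \cite{DD97}. It also holds whenever $\Aut(X)=G$ and $M(X)\subseteq K$, with $Y_0$ the canonical model of \cite{DE99}. The lifts form a profinite group $\Pi$, which is a central extension
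\[
1\longrightarrow Z\longrightarrow\Pi\longrightarrow\Gal_K\longrightarrow1 .
\]
Let $e\in H^2(K,Z)$ be its class. By Weil's theorem \cite{Wei56}, $X$ has a model over $K$ with quotient $Y_0$ if and only if $e=0$.

\begin{definition}
A character $\chi$ of $Z$ is a \emph{weight over $K$} if $\Pi$ acts continuously and semilinearly on a one-dimensional $\overline K$-vector space on which $Z$ acts through $\chi$.
\end{definition}

The following standard principle is used in the same way in \cite{MR85,GV08}.

\begin{lemma}\label{brauer}
Assume $(*)$ and $\mu_n\subset K$. Then $\chi$ is a weight if and only if $\chi_*e=0$ in $\Br(K)$. Moreover $e=0$ if and only if all characters of $Z$ are weights.
\end{lemma}

\begin{proof}
Fix a continuous set-theoretic section of $\Pi\to\Gal_K$, and hence a cocycle representing $e$. A semilinear action on $\overline K$ extending $\chi$ amounts to a cochain $\Gal_K\to\overline K^*$ whose coboundary is $\chi\circ e$. For the second statement, write $Z$ as a product of groups $\mu_k$ and recall that $H^2(K,\mu_k)\to\Br(K)$ is injective.
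\end{proof}

\subsection{The defect group}\label{defect}

Let $X$ be a complex $G$-curve. We denote by $h$ the genus of $Y=X/G$, by $r$ the number of branch points, and by $r_c$ the number of those whose local monodromy lies in the conjugacy class $c$. For $\psi\in\widehat G$, let $d_\psi$ be the dimension of the eigenspace $H^0(X,\Omega^1)_\psi$. By the Chevalley--Weil formula, it only depends on $h$ and on the $r_c$. We now construct a finite group $E$ and a homomorphism $\iota:Z\to E$.

\medskip
\noindent\textbf{The case $r=0$.} The covering gives a map $Y\to BG$ and a class $[Y]\in H_2(G)$. The multiplication $Z\times G\to G$ is a homomorphism, so it induces a product $Z\otimes H_2(G)\to H_3(G)$. We put
\[
E=H_3(G),\qquad \iota(z)=z\times[Y].
\]

\noindent\textbf{The case $r\ge1$.} Replace each branch point and each ramification point by its circle of tangent directions. This gives an unramified covering $X^\circ\to Y^\circ$ of compact surfaces with boundary. Choose a point $p_i$ on the $i$-th boundary circle of $Y^\circ$, and let $t_i$ be the oriented boundary loop at $p_i$. The preimage $F$ of $\{p_1,\dots,p_r\}$ is a free $G$-set, and lifting the $t_i$ defines an equivariant permutation $t$ of $F$. Let $A$ be the group of equivariant permutations of $F$ which commute with $t$. It contains $Z$. Consider the standard complex
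\[
S_k=\zz[F^{k+1}/G],\qquad \partial(x_0,\dots,x_k)=\textstyle\sum_j(-1)^j(x_0,\dots,\widehat{x_j},\dots,x_k).
\]
Its homology is $H_*(G)$. The group $A$ acts on it, and $Z$ acts trivially.

Let $\widetilde S$ be the chain complex of the nerve of the fundamental groupoid of $Y^\circ$ with objects $p_1,\dots,p_r$. Its homology is that of $Y^\circ$, hence zero in degrees $\ge2$. If we lift a string of $k$ composable paths to $X^\circ$ and record the endpoints, we get an element of $F^{k+1}/G$. This defines a chain map $q:\widetilde S\to S$. The cycle $m=\sum_it_i\in\widetilde S_1$ is a boundary. Choose $\tilde y\in\widetilde S_2$ with $\partial\tilde y=m$ and put $y=q\tilde y$. Observe that $\partial y$ is fixed by $A$. We define
\[
E=\{(\gamma,b)\in A\times S_3/\partial S_4:\ \partial b=\gamma y-y\},
\]
\[
(\gamma,b)(\gamma',b')=(\gamma\gamma',\,b+\gamma b'),\qquad \iota(z)=(z,0).
\]
Another choice of $\tilde y$ replaces $y$ by some $y+\partial u$. The map $(\gamma,b)\mapsto(\gamma,b+\gamma u-u)$ then identifies the two groups, compatibly with $\iota$.

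\begin{lemma}\label{structure}
Let $r\ge1$ and let $\Gamma$ be the image of $E$ in $A$. Then $E$ is a central extension of $\Gamma$ by $H_3(G)$. The group $\Gamma$ maps onto the product of symmetric groups $\prod_c\mathfrak S_{r_c}$, with kernel contained in $G^r$.
\end{lemma}

\begin{proof}
Any two equivariant maps between free $G$-sets induce homotopic quasi-isomorphisms of the standard complexes. Hence $A$ acts trivially on $H_3(G)$, which gives the first statement. The action on $F/G$ maps $A$ to $\prod_c\mathfrak S_{r_c}$, with kernel contained in $G^r$. Choose $x_i\in F$ over $p_i$ so that the element $g_i$ defined by $tx_i=g_ix_i$ is the same for all $i$ in a given class. A permutation of the $x_i$ preserving the classes extends to some $\gamma\in A$. The equivariant map $F\to G$ sending each $x_i$ to $1$ kills the cycle $\gamma y-y$. This cycle is therefore a boundary, and $\gamma\in\Gamma$.
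\end{proof}

\begin{definition}
The \emph{defect group} of $X$ is
\[
D(X)=\{z\in Z:\ \iota(z)\in[E,E]\ \text{ and }\ \psi(z)^{d_\psi}=1\text{ for all }\psi\in\widehat G\}.
\]
\end{definition}

This group only depends on the topological type. If $r=0$, then $d_\psi=h-1$ for $\psi\ne1$, and we recover the formula in the introduction. The class of $y$ is a form of the Schur invariant of \cite{DT06,CLP16}. The characters of $E$ are modelled on the line bundles of Dijkgraaf--Witten theory \cite{DW90,FQ93}.

\subsection{The descent theorem}

\begin{theorem}\label{descent}
Assume $(*)$ and $\mu_{n^3}\subset K$. Every character of $Z$ which is trivial on $D(X)$ is a weight over $K$. In particular, if $D(X)$ is trivial, then $X$ can be defined over $K$.
\end{theorem}

\begin{proof}
The group $D(X)$ is the common kernel of the characters $\psi^{d_\psi}|_Z$ and $\varphi\circ\iota$, where $\psi\in\widehat G$ and $\varphi\in\widehat E$. These characters therefore generate all those which are trivial on $D(X)$. The weights form a group, and the line $\det H^0(X,\Omega^1)_\psi$ shows that $\psi^{d_\psi}|_Z$ is one of them. It remains to treat $\varphi\circ\iota$.

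Put $R=\zz/n$, and define $E_R$ in the same way as $E$, but with coefficients in $R$. There is a natural map $E\to E_R$.

\medskip
\noindent\emph{Claim 1.} Every character of $E$ extends to a character of $E_R$ with values in $K^*$.

\smallskip
Since $n$ kills $H_k(G)$ for $k>0$, the maps $H_k(G)\to H_k(G,R)$ are injective. This settles the case $r=0$. For $r\ge1$, injectivity in degree $2$ shows that $E_R$ is a central extension of the same group $\Gamma$ by $H_3(G,R)$. Injectivity in degree $3$ then gives $E\subseteq E_R=E\cdot H_3(G,R)$. Thus $E$ and $E_R$ have the same commutator subgroup, and characters extend. By Lemma \ref{structure} the abelianization of $E_R$ is killed by $2n^2$, and $\mu_{2n^2}\subset\qq(\mu_{n^3})$.

\medskip
It is now enough to extend $\iota$ to a continuous homomorphism $\Pi\to E_R$. Indeed, this gives a homomorphism $\Pi\to K^*$ extending $\varphi\circ\iota$, by which we can twist the natural action on $\overline K$.

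\medskip
\noindent\emph{Claim 2.} If $r=0$, then $\iota$ extends to $\Pi$.

\smallskip
Let $\pi$ be the \'etale fundamental group of $Y$ and let $\Delta=\pi_1(Y_0)\times_{\Gal_K}\Pi$. This is an extension of $\Pi$ by $\pi$. For $(\delta,f)\in\Delta$, the element $\delta$ acts on $X$ as $\rho(\delta,f)f$ for a unique $\rho(\delta,f)\in G$. Since $\Pi$ commutes with $G$, the map $\rho:\Delta\to G$ is a homomorphism.

We have $H_k(\pi,R)=0$ for $k>2$. Moreover $H_2(\pi,R)\cong\mu_n$ is generated by the fundamental class and is a trivial $\Pi$-module. The edge map of the Hochschild--Serre spectral sequence gives a continuous homomorphism
\[
\Pi\longrightarrow H_1(\Pi,H_2(\pi,R))\longrightarrow H_3(\Delta,R)\xrightarrow{\ \rho_*\ }H_3(G,R).
\]
Over $Z$ the extension is $\pi\times Z$, and $\rho(\delta,z)=\rho(\delta,1)z^{-1}$. Hence the restriction to $Z$ is $\iota$, up to a sign which we can correct.

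\medskip
\noindent\emph{Claim 3.} If $r\ge1$, then $\iota$ extends to $\Pi$.

\smallskip
At each closed point of the branch locus in $Y_0$, choose a non-zero tangent vector defined over its residue field. Over $\overline K$ we obtain $r$ tangential base points permuted by $\Gal_K$, and we use their directions as the points $p_i$. By \cite[\S15]{Del89}, $\Gal_K$ acts on the profinite completion of the fundamental groupoid. If $\sigma p_i=p_j$, then $\sigma t_i=t_j^{\kappa(\sigma)}$, where $\kappa$ is the cyclotomic character. The group $\Pi$ acts on the fiber $F$ compatibly with the lifting of paths. Since $\kappa\equiv1\pmod{n^3}$ and $t^n=1$, it acts through $A$.

Let $\widehat S$ be the completed chain complex, with coefficients in $R$, of the nerve of this profinite groupoid. The map $q$ extends to a $\Pi$-equivariant map $\widehat S\to S\otimes R$. Let $B\subset\widehat S$ be the sum of the complexes of the procyclic groups generated by the $t_i$. Both $\widehat S$ and $B$ have no homology in degrees $\ge2$, because the groups involved are free profinite. Let $B(k)$ be the quotient of $B$ obtained by imposing $t_i^k=1$ for all $i$. The restriction of $q$ to $B$ factors through $B(n)$. We will use that the two maps
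\begin{equation}\label{zero}
H_2(B(n^3))\longrightarrow H_2(B(n^2)),\qquad H_3(B(n^2))\longrightarrow H_3(B(n))
\end{equation}
are zero. For the first one, $H_2(\zz/k,R)$ is naturally the $n$-torsion subgroup of $\zz/k$. For the second one, $H_3(\zz/k,R)=H_3(\zz/k)\otimes R$, and $H_3(\zz/n^2)\to H_3(\zz/n)$ sends a generator to $n$ times a generator.

Take $f\in\Pi$. As $\kappa\equiv1\pmod{n^3}$, the cycle $fm-m$ is the boundary of some $\beta\in B_2$, and it maps to zero in $B(n^3)$. So $\beta$ maps to a cycle of $B(n^3)$, and by \eqref{zero} to a boundary of $B(n^2)$. After changing $\beta$ by a boundary, we can assume that it maps to zero in $B(n^2)$. The chain $f\tilde y-\tilde y-\beta$ is a cycle. Hence there is $b\in\widehat S_3$ such that
\begin{equation}\label{pair}
\partial\beta=fm-m,\qquad \beta\mapsto0\text{ in }B(n^2),\qquad \partial b=f\tilde y-\tilde y-\beta .
\end{equation}
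Since $q\beta=0$, the pair $\Phi(f)=(f|_F,qb)$ belongs to $E_R$.

Let $(\beta',b')$ be another solution of \eqref{pair}. Then $\beta'-\beta=\partial u$ with $u\in B_3$, and $u$ maps to a cycle of $B(n^2)$. By \eqref{zero}, $qu$ is a boundary. The cycle $b'-b+u$ is also a boundary, so $\Phi(f)$ does not depend on the solution.

If $(\beta_1,b_1)$ and $(\beta_2,b_2)$ are solutions for $f_1$ and $f_2$, then $(\beta_1+f_1\beta_2,\,b_1+f_1b_2)$ is a solution for $f_1f_2$. Thus $\Phi$ is a homomorphism. It is continuous, since its graph is the image of the compact set of triples $(f,\beta,b)$ satisfying \eqref{pair}. Finally, for $f=z\in Z$ we can take $\beta=0$ and $b=0$, so $\Phi(z)=\iota(z)$.
\end{proof}

\section{$G$-curves and mapping class groups}

\subsection{Moduli stacks and mapping class groups}\label{mcg}

The $G$-curves of the topological type of $X$ form a smooth connected Deligne--Mumford stack $\hh$, defined over $\overline\qq$ (see \cite{BR11}). Analytically, $\hh$ is the quotient of a Teichm\"uller space by the group $C$ of isotopy classes of equivariant orientation preserving homeomorphisms of $X$. In particular a line bundle on $\hh$ has a first Chern class in $H^2(C)$.

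For a character $\varphi$ of finite order of a group, we write $c_1(\varphi)$ for its Bockstein class in $H^2$. The subgroup $Z\subseteq C$ acts on the fibers of a line bundle on $\hh$ through a character $\chi$, its \emph{weight}, and the Chern class restricts to $c_1(\chi)\in H^2(Z)\cong\widehat Z$. We denote by $\lambda_\psi\in H^2(C)$ the class of the line bundle with fibers $\det H^0(X,\Omega^1)_\psi$. Its weight is $\psi^{d_\psi}|_Z$.

Let $P$ be a principal $G$-bundle on a compact connected oriented surface $\Sigma$ with non-empty boundary. We denote by $\Mod(P)$ the group of isotopy classes of equivariant homeomorphisms of $P$ which fix the boundary pointwise. We now define groups and homomorphisms
\[
C_\partial\longrightarrow C'\longrightarrow C,\qquad \Phi:C'\longrightarrow E,
\]
with $Z\subseteq C'$ and $\Phi|_Z=\iota$.

If $r\ge1$, let $C'$ be the group of isotopy classes of equivariant orientation preserving homeomorphisms of the pair $(X^\circ,F)$. It maps to $C$ by collapsing the boundary circles, and the kernel of its action on $F$ is $C_\partial=\Mod(X^\circ)$. For $f\in C'$ we have $f\tilde y-\tilde y=\partial b$, where $b\in\widetilde S_3$ is unique modulo boundaries. We put $\Phi(f)=(f|_F,qb)$.

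If $r=0$, let $X^\circ\to Y^\circ$ be obtained by removing a disc from $Y$, and put $C_\partial=\Mod(X^\circ)$ and $C'=C$. We define $\Phi$ by the edge map as in Claim 2 above, using discrete groups and integral coefficients. Up to a fixed sign, $\Phi(f)\in H_3(G)$ is the class of the mapping torus of $f$, viewed as a $G$-bundle on a closed $3$-manifold.

In both cases we can embed $X^\circ$ in a closed surface with a free action of $G$ and extend $f\in C_\partial$ by the identity. Then $\Phi(f)\in H_3(G)$ is again, up to a fixed sign, the class of the mapping torus. Indeed, the part on which $f$ is the identity contributes nothing. For $r\ge1$ the remaining part has relative fundamental cycle $\tilde y\times[0,1]\pm b$, and the first term degenerates in $BG$ because $qf=q$.

\subsection{Adding handles}

A \emph{trivial handle} for $P$ is a one-holed torus in $\Sigma$ over which $P$ is trivial. We will use twice the following consequence of point pushing: on a surface, any path between two distinct interior points is homotopic, with fixed endpoints, to an embedded arc. The next lemma is due to Dunfield and Thurston \cite{DT06}.

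\begin{lemma}\label{handle}
If the genus of $\Sigma$ is at least the order $k$ of the monodromy group of $P$, then there is a trivial handle.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Choose loops $a_1,\dots,a_k$ in distinct handles such that every product $a_{i+1}\cdots a_j$ is represented by a simple non-separating curve. Two of the $k+1$ products $a_1\cdots a_i$ have the same monodromy. So there is such a curve $a$ with trivial monodromy.

Cut along $a$ and glue in two discs, obtaining a bundle on a surface $\Sigma'$. If its monodromy group is smaller, then it has order at most $k/2\le k-1$ and induction applies. Otherwise, we can join the two discs by an arc which closes up in $\Sigma$ to a simple curve $b$ with trivial monodromy. A neighborhood of $a\cup b$ is a trivial handle.
\end{proof}

Fix an interval $I\subset\partial\Sigma$, and let $P^+$ be the boundary connected sum along $I$ of $P$ with a trivial handle. Putman \cite[Theorem C]{Put23} proved homological stability for this operation when $\partial\Sigma$ is connected; see also \cite{CLP25}. We need an arbitrary boundary, so we repeat his argument.

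\begin{proposition}\label{stability}
Let $h$ be the genus of $\Sigma$.
\begin{enumerate}
\item If $h\ge(n+1)k+2n$, then $H_k(\Mod(P))\to H_k(\Mod(P^+))$ is an isomorphism.
\item If $h\ge2n$ and $P^+\cong Q^+$ relative to the boundary, then $P\cong Q$ relative to the boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a bundle on a surface of genus $u$. A \emph{tethered subsurface of genus $j$} is an embedded, parametrized, one-holed surface of genus $j$, together with an arc joining its boundary to $I$. Let $T_j$ be the simplicial complex whose vertices are their isotopy classes and whose simplices are the disjoint collections. By \cite[Theorem D]{Put23}, $T_j$ is $\frac{u-2j-1}{j+1}$-connected. This holds for any number of boundary circles, and also when $I$ is a finite union of intervals. Let $V\subseteq T_1$ be spanned by the trivial handles, and put $u_k=(n+1)k+2n+1$.

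\medskip
\noindent\emph{Claim 1.} If $u\ge u_k$, then $V$ is $k$-connected.

\smallskip
Let $W$ be the complex of disjoint collections of vertices of $V$ and of $T_n$. For a $p$-simplex of $V$, the part of its link lying in $T_n$ is the complex $T_n$ of its complement. The complement has genus $u-p-1$, so this complex is $(k-p-1)$-connected. By the link argument of \cite[\S2.1]{HV17}, the pair $(W,T_n)$ is $k$-connected. Hence $W$ is $k$-connected. By Lemma \ref{handle} we can choose a tethered trivial handle inside each vertex of $T_n$. This retracts $W$ onto $V$.

\medskip
\noindent\emph{Claim 2.} If $u-p\ge u_0$, the mapping class group of the bundle is transitive on the $p$-simplices of $V$.

\smallskip
The tethers order the vertices of each simplex. A neighborhood of the union of $I$ and a simplex is a one-holed surface over which the bundle is trivial, so all its mapping classes lift. Therefore adjacent vertices lie in the same orbit, and Claim 1 gives the case $p=0$. In general, match the first vertices and apply induction to the complement.

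\medskip
Statement (2) follows from Claim 2 with $p=0$: we can modify the isomorphism so that it matches the two added handles.

For (1) we use induction on $k$, and we may assume $k\ge1$. Apply the claims to $P^+$, so that $u=h+1\ge u_k$. The action on $V$ gives a spectral sequence $E^1_{p,j}$, $p\ge-1$, which converges to zero for $p+j\le k$. For $p\le k+2$, Claim 2 identifies $E^1_{p,j}$ with $H_j$ of the mapping class group of the complement of $p+1$ trivial handles. Any two faces of a simplex are related by a mapping class supported in the above neighborhood, and this mapping class commutes with the stabilizer of the simplex. Thus $d^1:E^1_{p,j}\to E^1_{p-1,j}$ is the stabilization map for even $p$, and zero for odd $p$.

If $j<k$ and $p+j\le k+1$, then $u-p-1\ge u_k-(k-j)-2\ge u_j$. By induction $E^2_{p,j}=0$ in this range. It follows that $E^2_{-1,k}=E^2_{0,k}=0$. These groups are the cokernel and the kernel of the map in (1).
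\end{proof}

\subsection{The Galatius--Randal-Williams theorem}

Let $MT$ be the Thom spectrum of minus the tautological plane bundle on $BSO(2)$, and let $\Omega=\Omega^\infty(MT\wedge BG_+)$. The following is \cite[Theorem 1.5]{GRW17} in dimension two, for the tangential structure $BSO(2)\times BG\to BO(2)$.

\begin{theorem}\label{GRW}
Fix a $G$-bundle on a non-empty closed oriented $1$-manifold. Let $\mathcal N$ be the disjoint union of the spaces $B\Mod(P)$, where $P$ runs over the isomorphism classes, relative to the boundary, of $G$-bundles on compact oriented surfaces with this boundary and with connected total space. If $\mathcal N\neq\emptyset$, the Pontryagin--Thom construction induces a homology isomorphism to $\Omega$ from the homotopy colimit of $\mathcal N$ under $P\mapsto P^+$.
\end{theorem}

Here families are closed up by gluing a fixed surface along the boundary. A different choice changes the map by a translation of $\Omega$.

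We recall some known facts about $MT$ (see \cite{MW07,AC87}). One has $\pi_{-2}MT=\zz$ and $\pi_{-1}MT=\pi_1MT=0$, while $\pi_0MT=\zz$ is generated by the sphere. The group $H^2(\Omega^\infty_0MT)$ is infinite cyclic, generated by the Hodge class. By the Atiyah--Hirzebruch spectral sequence, $\pi_0\Omega=\zz\oplus H_2(G)$ records the Euler characteristic and the fundamental class, and there is an exact sequence
\begin{equation}\label{AH}
H_1(G)\longrightarrow\pi_1\Omega\longrightarrow H_3(G)\longrightarrow0 .
\end{equation}
The second map sends a loop of surfaces to the class of its mapping torus. The first one is induced by the map $s:BG\to\Omega$ associated with the family $S^2\times BG\to BG$.

\begin{proposition}\label{stable}
Assume that $h\ge4n+2$.
\begin{enumerate}
\item The group $H_1(C_\partial)$ is finite. The group $H^2(C_\partial)$ is generated by the classes $\lambda_\psi$ and by the classes $c_1(\alpha\circ\Phi)$, where $\alpha$ is a character of $H_3(G)$.
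\item The homomorphism $\Phi:C'\to E$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{stability} and Theorem \ref{GRW}, the map from $BC_\partial$ to a component $\Omega_0$ of $\Omega$ is an isomorphism on $H_1$ and $H_2$, and hence on $H^2$. The space $\Omega_0$ is the product of $\Omega^\infty_0MT$ and a space with finite homotopy groups. Thus $H_1(C_\partial)=\pi_1\Omega$ is finite, and $H^2(\Omega_0)=\zz\oplus\Hom(\pi_1\Omega,\cc^*)$.

Consider a family of closed surfaces with a complex line bundle. By the Atiyah--Singer theorem, the index of the twisted fiberwise $\bar\partial$-operator is obtained by composing the Pontryagin--Thom map with a map of spectra $MT\wedge BU(1)_+\to KU$. Composing with $\psi:BG\to BU(1)$ and taking first Chern classes, we get classes $\ell_\psi\in H^2(\Omega)$ which are invariant under translation.

The class $\ell_1$ is the Hodge class. The difference $\ell_\psi-\ell_1$ vanishes on $\Omega_0^\infty MT$, so it is a character of $\pi_1\Omega$. Since $\chi(\mathbb P^1,\mathcal O)=1$, we have $s^*(\ell_\psi-\ell_1)=c_1(\psi)$. By \eqref{AH}, the $\ell_\psi$ and the characters of $H_3(G)$ generate $H^2(\Omega_0)$.

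By Serre duality, $\lambda_\psi$ is the first Chern class of the index of an eigensheaf of the direct image of $\mathcal O_X$ on $Y$. Over $Y^\circ$ this eigensheaf is the flat line bundle attached to $\psi^{\pm1}$, the sign depending on conventions. Along $BC_\partial$ its extension over the remaining discs is constant. Replacing these discs by another fixed surface with a line bundle only translates the Pontryagin--Thom map. So $\lambda_\psi$ and $\ell_{\psi^{\pm1}}$ agree on $C_\partial$, and (1) follows.

By \eqref{AH} we have $\Phi(C_\partial)=H_3(G)$, which proves (2) for $r=0$. Let $r\ge1$ and $\gamma\in\Gamma$. Since $\gamma$ commutes with $t$, it extends to an equivariant homeomorphism of $\partial X^\circ$. Let $X^\circ_\gamma$ be $X^\circ$ with its boundary identified through $\gamma$. These two bundles have the same genus, and their fundamental classes differ by $\pm[\gamma y-y]=0\in H_2(G)$. By Theorem \ref{GRW} they become isomorphic relative to the boundary after adding trivial handles. By Proposition \ref{stability} they are already isomorphic. Such an isomorphism is an element of $C'$ inducing $\gamma$.
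\end{proof}

For unramified cyclic coverings of prime degree, the abelianization of $C$ was computed by other methods in \cite{Sat07,Zho26}.

\subsection{Weights of line bundles}

\begin{theorem}\label{weights}
Assume that $h\ge4n+2$. Every class in $H^2(C')$ has the form
\[
\textstyle\sum_{\psi}a_\psi\lambda_\psi+c_1(\varphi\circ\Phi),\qquad a_\psi\in\zz,\quad\varphi\in\widehat E .
\]
Consequently the weight of every line bundle on $\hh$ is trivial on $D(X)$.
\end{theorem}

\begin{proof}
Let $\xi\in H^2(C')$. By Proposition \ref{stable}, after subtracting a combination of the $\lambda_\psi$ we can assume that $\xi$ pulls back to $c_1(\alpha\circ\Phi)$ on $C_\partial$, for a character $\alpha$ of $H_3(G)$.

Suppose that $r\ge1$. Then $\xi$ is torsion on a subgroup of finite index, so it is torsion. Hence $\xi=c_1(\theta)$ for a character $\theta$ of $C'$ of finite order. Since $H_1(C_\partial)$ is finite, the characters of $C_\partial$ are determined by their Chern classes, so $\theta=\alpha\circ\Phi$ on $C_\partial$. The kernel of $\Phi$ lies in $C_\partial$ and $\Phi$ is surjective. Thus $\theta=\varphi\circ\Phi$ for some $\varphi\in\widehat E$.

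Suppose that $r=0$. It is enough to prove that $H^2(C)\to H^2(C_\partial)$ is injective. We have the Birman sequence
\[
1\longrightarrow\pi_1(UX)\longrightarrow C_\partial\longrightarrow C\longrightarrow1,
\]
where $UX$ is the unit tangent bundle of $X$. So the kernel in question is a quotient of $H^1(UX)^C=H^1(X)^C$, and we show that this group is zero.

Let $v\in H^1(X)^C$. If a simple closed curve in $Y$ has trivial monodromy, the product of the Dehn twists about its lifts $a_1,\dots,a_n$ belongs to $C$. Invariance of $v$ gives $\sum_jv(a_j)[a_j]=0$. Evaluating $v$ on this relation, we get $v(a_j)=0$ for all $j$.

Now take a trivial handle with standard curves $a$ and $b$. Let $X_1$ be obtained by cutting $X$ along the lifts of $a$ and gluing in discs. It is connected, and $H_1(X)$ is generated by the lifts of $a$, the lifts of $b$, and loops coming from $X_1$. A lift $\tilde b$ of $b$ becomes an arc in $X_1$. Let $w$ be a loop in $X_1$ based at its initial point. The projection of the path $w\tilde b$ to $X_1/G$ is homotopic to an embedded arc. This arc closes up to a simple curve in $Y$ with trivial monodromy, one of whose lifts is homologous to $w+\tilde b$ modulo the lifts of $a$. Therefore $v(w)=0$, and $v=0$.

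For the last statement, pull the Chern class of the line bundle back to $C'$ and restrict it to $Z$. We find that the weight is $(\varphi\circ\iota)\prod_\psi\psi^{a_\psi d_\psi}$, which is trivial on $D(X)$.
\end{proof}

\section{Classification}

Let $H$ be the coarse moduli space of $\hh$. A \emph{tautological family} over an open set $U\subseteq H_\cc$ is a family of $G$-curves whose classifying map is the inclusion. We call $X'$ \emph{generic} if its moduli point lies over the generic point of $H_{\overline\qq}$. In this case $\overline\qq\cdot M(X')=\overline\qq(H)$. If $h\ge3$, the signature is finitely maximal \cite{Sin72}. Hence $\Aut(X')=G$ on a dense open subset of $H$, and in particular for generic $X'$.

\begin{theorem}\label{main}
Let $X$ be a $G$-curve such that $X/G$ has genus $h\ge4|G|+2$. The following are equivalent.
\begin{enumerate}
\item The group $D(X)$ is trivial.
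\item Every $G$-curve $X'$ of the same topological type with $\Aut(X')=G$ can be defined over $M(X')(\mu_{|G|^3})$.
\item There is a tautological family over a non-empty Zariski open subset of $H_\cc$.
\end{enumerate}
More precisely, let $e\in H^2(\overline\qq(H),Z)$ be the obstruction of the generic $G$-curve of this type, and let $\chi\in\widehat Z$. Then $\chi_*e=0$ in $\Br(\overline\qq(H))$ if and only if $\chi$ is trivial on $D(X)$.
\end{theorem}

\begin{proof}
Theorem \ref{descent} shows that (1) implies (2). If (2) holds, the generic $G$-curve has a model over $\overline\qq(H)$, and this model spreads out to a tautological family.

Assume (3). After shrinking the open set $U$, the stack $\hh$ is a $Z$-gerbe with a section over $U$, so it is isomorphic there to $U\times BZ$. It therefore carries line bundles of all weights over $U$. These extend to $\hh$, because $\hh$ is smooth. By Theorem \ref{weights} all characters of $Z$ are trivial on $D(X)$, which gives (1).

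If $\chi$ is trivial on $D(X)$, then $\chi_*e=0$ by Theorem \ref{descent} and Lemma \ref{brauer}. Conversely, if $\chi_*e=0$, then Lemma \ref{brauer} gives a semilinear representation of $\Pi$ of dimension one, that is, a line bundle of weight $\chi$ on the generic fiber of $\hh\to H$. It extends to $\hh$, and Theorem \ref{weights} applies.
\end{proof}

\noindent\textbf{Free actions.} If $r=0$ and $[Y]=0$, then $D(X)$ contains $Z\cap[G,G]$. For instance, let $G$ be $Q_8$ or ${\rm SL}(2,p)$ with $p\ge5$ prime, so that $H_2(G)=0$. Then the conditions of Theorem \ref{main} fail for every free action with $h\ge4|G|+2$. On the other hand, a non-zero class $[Y]$ can force descent.

\begin{corollary}\label{elem}
Let $G=(\zz/p)^k$ act freely, with $p$ prime. Let $\varrho$ be the rank of the cup product on $\Hom(G,\zz/p)\subseteq H^1(Y,\zz/p)$. Then $D(X)$ is trivial if and only if $p\nmid h-1$ or $\varrho\ge4$. For $h\ge4p^k+2$ this is equivalent to each of the conditions of Theorem \ref{main}.
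\end{corollary}

\begin{proof}
If $p\nmid h-1$, then $D(X)$ is clearly trivial. Assume that $p\mid h-1$. The Pontryagin product gives an isomorphism $\bigwedge^2G\cong H_2(G)$ and an injection $\bigwedge^3G\to H_3(G)$ \cite[V.6.4]{Bro82}. The bivector $[Y]$ is the cup product form, so it has rank $\varrho$, and $D(X)=\{z:z\wedge[Y]=0\}$. This group is $G$ if $\varrho=0$, a plane if $\varrho=2$, and trivial if $\varrho\ge4$.
\end{proof}

\noindent\textbf{Cyclic groups.} In this case the criterion is purely numerical.

\begin{corollary}\label{cyclic}
If $G$ is cyclic and $h\ge4|G|+2$, then
\[
D(X)=\{z\in G:\ z^{r_c}=1\text{ for all }c,\ \ \psi(z)^{d_\psi}=1\text{ for all }\psi\in\widehat G\}.
\]
\end{corollary}

\begin{proof}
We have $H_2(G)=0$. This settles the case $r=0$, and for $r\ge1$ it gives $\Gamma=A=\prod_cG\wr\mathfrak S_{r_c}$. The restrictions to $Z=G$ of the characters of $A$ are generated by the $\psi^{r_c}$.

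Let $\psi$ be faithful, so that $c_1(\psi)^2$ generates $H^4(G)$, the dual of $H_3(G)$. The classes $c_1(\alpha\circ\Phi)$ on $C_\partial$ are then multiples of the fiber integral of $c_1(\psi)^2$ over the closed up family. By the formula for the Deligne pairing \cite{Del87}, this integral is $\ell_{\psi^2}-2\ell_\psi+\ell_1$. Hence the $\lambda_{\psi^j}$ alone generate $H^2(C_\partial)$. In the proof of Theorem \ref{weights} we can therefore take $\alpha=1$, and then $\varphi$ factors through $A$. Applying this to the Chern class of any character of $E$, we see that the restriction of that character to $Z$ is a product of characters $\psi'^{\,d_{\psi'}}$ and $\psi'^{\,r_c}$ with $\psi'\in\widehat G$.
\end{proof}

\noindent\textbf{Curves without a marking.} Let $M_0(X)\subseteq M(X)$ be the field of moduli of the underlying curve, which is the one considered in \cite{AQR17}. In the next statement, models are not required to be equivariant.

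\begin{corollary}\label{bare}
Fix a topological type with $h\ge4|G|+2$ and defect group $D$.
\begin{enumerate}
\item If $D\not\subseteq[G,G]$, the generic curve $X$ of this type cannot be defined over $\overline\qq\cdot M_0(X)$.
\item Suppose that $G$ is abelian and that its automorphisms preserving the type form a group of order prime to $|G|$. Then $D$ is trivial if and only if there is a number field $k$ such that every curve $X$ of this type with $\Aut(X)=G$ can be defined over $k\cdot M_0(X)$.
\item Suppose that $G$ has prime order $p$. All curves $X$ of this type with $\Aut(X)=G$ can be defined over $M_0(X)$ if and only if one of the numbers $r_c$, or one of the $d_\psi$ with $\psi\ne1$, is prime to $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose that the curve has a model over the larger field $K=\overline\qq\cdot M(X)$, and let $s_\sigma$ be the corresponding semilinear action of $\Gal_K$. An element $f\in\Pi$ over $\sigma$ can be written as $g_fs_\sigma$ with $g_f\in G$, so $s_\sigma$ acts on $G$ by an inner automorphism. For each $\psi\in\widehat G$, the map $f\mapsto\psi(g_f)$ is therefore a character of $\Pi$ extending $\psi|_Z$. By Theorem \ref{main} every $\psi$ is trivial on $D$, so $D\subseteq[G,G]$.

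(2) One implication follows from (1). For the other, let $k\supset\mu_{n^3}$ be a number field over which $\hh$ is defined, and put $K=k\cdot M_0(X)$. The group $\Gal_K$ acts on $G$ by automorphisms preserving the type, and the obstruction to a model lies in $H^2(K,G)$. The kernel of this action cuts out an extension $K'\supseteq M(X)$ of degree prime to $n$. The obstruction vanishes over $K'$ by Theorem \ref{descent}, and restriction to $K'$ is injective.

(3) If all the numbers are divisible by $p$, apply (1) and Corollary \ref{cyclic}. Otherwise, let $K=M(X)(\mu_p)$, which has degree prime to $p$ over $M_0(X)$. We get a non-trivial weight over $K$ either from $\det H^0(X,\Omega^1)_\psi$, or from the tensor product of the tangent lines at the $r_c$ fixed points with monodromy $c$. We conclude by Lemma \ref{brauer} and the restriction argument of (2).
\end{proof}

For $p=2$, the number $r$ is even and $d_\psi=g-h$, so non-definable curves exist exactly when $g-h$ is even. For $h=0$ this is Shimura's parity condition. It is also the condition satisfied by the entries with automorphism group $C_2$ in the tables of \cite{AQR17}.

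\begin{example}
The roots of unity cannot be omitted in Theorems \ref{descent} and \ref{main}. Let $h\ge4$ be even, and consider a NEC group of signature $(h+1;-;[4])$. Map it onto $C_8=\langle a\rangle$ by sending each glide reflection generator to $a$ and the elliptic generator to $a^{-2(h+1)}$, which has order $4$. For a general such group, the kernel uniformizes a pseudoreal surface $X$ with full automorphism group $C_8$ and with $G=\Aut(X)=\langle a^2\rangle$.

The anticonformal automorphism $a$ commutes with $G$, so $M(X)\subseteq\rr$. Hence $X$ cannot be defined over $M(X)$. However, $a$ exchanges the two fixed points of $G$, so their monodromies are inverse to each other and distinct. Thus $A$ is abelian and $D(X)$ is trivial.
\end{example}

\end{document}
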